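\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\MA}{\mathrm{MA}}

\title[A direct proof of stability]{A direct proof of stability for complex Monge-Amp\`ere equations and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the elliptic and parabolic stability theorems of Guedj, Lu and Zeriahi on compact K\"ahler manifolds. Both follow from one estimate on the contact sets of envelopes. The proof uses neither an auxiliary Monge-Amp\`ere equation nor Ko{\l}odziej's uniform estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

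\section*{Introduction}

Canonical K\"ahler metrics and the K\"ahler-Ricci flow are governed by complex Monge-Amp\`ere equations. Yau \cite{Yau78} solved the elliptic equations for smooth densities, and Ko{\l}odziej \cite{Kol98} for densities in $L^p$, $p>1$. Guedj, Lu and Zeriahi \cite{GLZ18} then measured how much the solution moves when the density does. The purpose of this note is to give a simpler proof of their two main theorems.

Throughout, $(X,\theta)$ is a compact connected K\"ahler manifold of dimension $n$, $dV$ is a volume form, and $p>1$. We write $\MA_\omega(u)=(\omega+dd^cu)^n$, and $\|\cdot\|_r$ for the norm of $L^r(X,dV)$.

\begin{thmA}
Let $f,g\geq0$ satisfy $\|f\|_p,\|g\|_p\leq\kappa$ and $\|f\|_1,\|g\|_1\geq1/\kappa$. Bounded $\theta$-plurisubharmonic solutions of
\[
\MA_\theta(\f)=e^{\f}f\,dV,\qquad \MA_\theta(\psi)=e^{\psi}g\,dV
\]
satisfy
\[
\|\f-\psi\|_\infty\leq C\,\|f-g\|_p^{1/n},\qquad C=C(X,\theta,dV,p,\kappa).
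\]
\end{thmA}

The second theorem concerns the flow
\begin{equation}\label{eq:flow}
\MA_{\omega_t}(\f_t)=e^{\dot\f_t+F(t,x,\f_t)}f\,dV
\end{equation}
on $X_T=\,]0,T[\,\times X$. Here $T<\infty$, and $(\omega_t)_{t\in[0,T]}$ is a fixed smooth family of K\"ahler forms with $\omega_t\geq\theta$.

\begin{thmB}
Let $f,g>0$ be smooth. Let $F(t,x,r)$ and $G(t,x,r)$ be smooth on $[0,T]\times X\times\R$, non-decreasing in $r$, and $L$-Lipschitz in $t$ and in $r$. If $\f,\psi\in\mathcal C^\infty([0,T[\,\times X)$ solve \eqref{eq:flow} with data $(F,f)$ and $(G,g)$ respectively, then
\[
\sup_{X_T}|\f-\psi|\leq\sup_X|\f_0-\psi_0|+T\sup|F-G|+A\,\|f-g\|_p^{1/n}.
\]
The constant $A$ depends on $X,\theta,dV,p,T,(\omega_t),L$ and on an upper bound for $|\f_0|$, $|\psi_0|$, $|\dot\f_0|$, $|\dot\psi_0|$, $F(0,\cdot,0)$, $G(0,\cdot,0)$.
\end{thmB}

Some of these dependences are implicit in the statements of \cite{GLZ18}. The proof of Theorem A given there normalizes the masses of $f$ and $g$, and that of Theorem B uses $T$, $(\omega_t)$ and an upper bound for $F$ and $G$. The bounds on the masses and on $F,G$ cannot be omitted (Section \ref{sec:constants}). On the other hand, our constant $A$ does not involve $\|f\|_p$ or $\|g\|_p$.

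\smallskip

The proof in \cite{GLZ18} solves a Monge-Amp\`ere equation whose density is built from $(g-f)_+$, bounds its solution $\rho$ by Ko{\l}odziej's theorem, and compares $(1-\delta)\f+\delta\rho$ with $\psi$. This perturbation goes back to \cite{Kol96}, and the same scheme is followed in \cite{LPT21}. Ko{\l}odziej's theorem is used again to bound $\f$ and $\psi$, and the flow requires a parabolic comparison principle for weak solutions. The methods of Guo, Phong and Tong \cite{GPT21} and of Guo, Song and Sturm \cite{GSS26} avoid pluripotential theory, but solve auxiliary equations by Yau's theorem. The latter authors give a short proof of Ko{\l}odziej's estimate and announce applications to stability.

We keep the factor $1-\delta$ but dispense with the auxiliary equation. Consider instead the $s\theta$-plurisubharmonic envelope $\rho_s$ of $\psi-(1-\delta)\f$. Its Monge-Amp\`ere measure is carried by the contact set, so that set cannot be small. Since $\rho_{2s}\leq\rho_s$ there, $\sup\rho_{2s}$ cannot be much larger than $\sup\rho_s$. This gives Theorem \ref{thm:key} in less than a page, from basic properties of plurisubharmonic functions. That single statement replaces Ko{\l}odziej's existence theorem, his uniform estimate and both comparison principles. The flow reduces to it by taking a minimum over time.

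The closest earlier work in method is that of Guedj and Lu \cite{GL21}, from which we take the choice of tools listed in Section \ref{sec:elliptic}. They obtain Ko{\l}odziej's estimate and an $L^1$--$L^\infty$ stability estimate from the envelope of $\chi\circ\f$, where the weight $\chi$ is built from the distribution function of $\f$ and controlled through a differential inequality. Here no weight is needed. Bounding a contact set from below is the idea of the Alexandrov-Bakelman-Pucci principle (see \cite{Blo05} for its use in this subject), and our doubling step is a relative of De Giorgi's iteration. The comparison of $\rho_s$ with $\rho_{2s}$ and its application to stability appear to be new.

\section{Preliminaries}

\subsection{Quasi-plurisubharmonic functions and envelopes}\label{sec:elliptic}

We write $|E|=\int_EdV$, $V=\int_X\theta^n$ and $q=p/(p-1)$. Let $\omega$ be a K\"ahler form. We use the Monge-Amp\`ere operator of Bedford and Taylor \cite{BT82,GZ17} on bounded $\omega$-plurisubharmonic ($\omega$-psh) functions. The measure $\MA_\omega(u)$ has total mass $\int_X\omega^n$, and mixed products are positive and multilinear. Recall also that an inequality between two quasi-psh functions holds everywhere as soon as it holds almost everywhere.

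We need three more standard facts, all recalled in \cite[Section 1]{GL21}.

\smallskip

\noindent\emph{Integrability} \cite{GZ17}. For $1\leq r<\infty$ there is a constant $C_r=C_r(X,\theta,dV)$ such that $\|\sup_Xu-u\|_r\leq C_r$ for every $\theta$-psh function $u$. Hence, if $\rho$ is $s\theta$-psh with $s>0$, and $E$ is a Borel set with $|E|>0$, then
\begin{equation}\label{eq:sup}
\sup_X\rho\leq\sup_E\rho+C_r\,s\,|E|^{-1/r}.
\end{equation}

\noindent\emph{Contact inequality.} If $u\leq v$ are bounded $\omega$-psh functions, then
\begin{equation}\label{eq:contact}
\MA_\omega(u)\leq\MA_\omega(v)\quad\text{on }\{u=v\}.
\end{equation}
Indeed $\MA_\omega(\max(u+\varepsilon,v))\geq\mathbf 1_{\{u=v\}}\MA_\omega(u)$ by plurifine locality, and $\max(u+\varepsilon,v)$ tends uniformly to $v$ as $\varepsilon\downarrow0$.

\smallskip

\noindent\emph{Envelopes} \cite[Propositions 2.2, 2.5 and Lemma 2.3]{GLZ19}. Let $w$ be bounded and quasi-continuous, for instance a finite minimum of differences of bounded quasi-psh functions. Then
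\[
P_\omega(w)=\big(\sup\{u\ ;\ u\text{ is $\omega$-psh and }u\leq w\}\big)^*
\]
is a bounded $\omega$-psh function, $P_\omega(w)\leq w$ almost everywhere, and the measure $\MA_\omega(P_\omega(w))$ is carried by $\{P_\omega(w)=w\}$. This is the qualitative balayage property of Bedford and Taylor; it involves no estimate.

\subsection{Complex Monge-Amp\`ere flows}

Let $\f$ be a function on $[0,T[\,\times X$ such that $\f$ and $\dot\f=\partial_t\f$ are continuous and each $\f_t$ is $\omega_t$-psh. We call $\f$ a \emph{solution} with data $(F,f)$ if \eqref{eq:flow} holds for every $t\in\,]0,T[$. It is a \emph{subsolution} if \eqref{eq:flow} holds with $\geq$, and a \emph{supersolution} if it holds with $\leq$.

\section{Stability in the elliptic case}

\subsection{The main estimate}

For Theorem A the set $J$ below has one element. For the flow it will be a finite set of times.

\begin{theorem}\label{thm:key}
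There is a constant $c=c(X,\theta,dV,p)>0$ with the following property. Let $0<\delta\leq1$, and let $h\geq0$ satisfy $\|h\|_p\leq c\,\delta^n$. For $j$ in a finite set $J$, let $\theta_j\geq\theta$ be a K\"ahler form and let $u_j,v_j$ be bounded $\theta_j$-psh functions. Set
\[
w_j=v_j-(1-\delta)u_j,\qquad w=\min_{j\in J}w_j.
\]
If, for every $j$,
\begin{equation}\label{eq:hyp}
\MA_{\theta_j}(v_j)\leq(1-\delta)^n\MA_{\theta_j}(u_j)+h\,dV\quad\text{on }\{w_j=w\leq0\},
\end{equation}
then $w\geq-\delta$ on $X$.
\end{theorem}

\begin{proof}
Put $r=2nq$, and choose $c$ so small that
\[
c\,|X|^{1/q}<V\qquad\text{and}\qquad C_r\,(c/V)^{1/(2n)}\leq1/5.
\]
For $0<s\leq\delta$, set
\[
\rho_s=P_{s\theta}(w),\qquad K_s=\{\rho_s=w\},\qquad m(s)=\sup_X\rho_s.
\]
The inequalities $(1-\delta)u_j+\rho_s\leq v_j$ hold almost everywhere, hence everywhere. Thus $\rho_s\leq w$, and \eqref{eq:sup} gives
\begin{equation}\label{eq:m}
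m(s)\leq\sup_Ew+C_r\,s\,|E|^{-1/r}\qquad\text{whenever }|E|>0.
\end{equation}

\emph{Step 1: the contact set is large.} We claim that
\begin{equation}\label{eq:K}
m(s)\leq0\quad\Longrightarrow\quad s^nV\leq c\,\delta^n\,|K_s|^{1/q}.
\end{equation}
Since $\delta\theta_j\geq s\theta$, the function $(1-\delta)u_j+\rho_s$ is $\theta_j$-psh. It lies below $v_j$ and equals $v_j$ on the set $\{\rho_s=w_j\}$. On this set, multilinearity and \eqref{eq:contact} give
\[
(1-\delta)^n\MA_{\theta_j}(u_j)+\MA_{s\theta}(\rho_s)
\leq\MA_{\theta_j}\big((1-\delta)u_j+\rho_s\big)\leq\MA_{\theta_j}(v_j).
\]
On the same set $w_j=w=\rho_s\leq0$, so \eqref{eq:hyp} yields $\MA_{s\theta}(\rho_s)\leq h\,dV$ there. As $j$ varies these sets cover $K_s$, which carries the whole mass $s^nV$ of $\MA_{s\theta}(\rho_s)$. Therefore $s^nV\leq\int_{K_s}h\,dV$, and \eqref{eq:K} follows from H\"older's inequality.

\smallskip

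\emph{Step 2: doubling $s$.} Suppose that $E=\{w<-\delta\}$ is not empty. Then $|E|>0$, for otherwise the inequalities $v_j+\delta\geq(1-\delta)u_j$ would hold almost everywhere, hence everywhere. By \eqref{eq:m} we have $m(s)\leq-\delta+O(s)$, so
\begin{equation}\label{eq:ind}
m(s)\leq-\delta+\sqrt{s\delta}
\end{equation}
for all small $s$. Let $s$ be the largest of the numbers $\delta,\delta/2,\delta/4,\dots$ that satisfies \eqref{eq:ind}. Then $m(s)\leq0$, so \eqref{eq:K} applies. It rules out $s=\delta$, because $c|X|^{1/q}<V$, and it gives
\[
C_r\,|K_s|^{-1/r}\leq C_r\,(c/V)^{1/(2n)}\sqrt{\delta/s}\leq\tfrac15\sqrt{\delta/s}.
\]
Now apply \eqref{eq:m} to $2s$ and to the set $K_s$, on which $w=\rho_s\leq m(s)$:
\[
m(2s)\leq m(s)+\tfrac25\sqrt{s\delta}\leq-\delta+\tfrac75\sqrt{s\delta}\leq-\delta+\sqrt{2s\delta}.
\]
So $2s$ also satisfies \eqref{eq:ind}, a contradiction.
\end{proof}

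To check \eqref{eq:hyp} we will use an elementary remark. For $0<\delta\leq1/2$ one has $e^{-2\delta}\leq1-\delta$. Hence, for real numbers $a,b,\Lambda$,
\begin{equation}\label{eq:elem}
b\leq\min(a-2n\delta,\Lambda)\quad\Longrightarrow\quad e^bg\leq(1-\delta)^ne^af+e^\Lambda(g-f)_+.
\end{equation}

\subsection{Proof of Theorem A}

We first bound $\f$. Let $\mu=f\,dV/\|f\|_1$. The inequalities of Jensen and H\"older give
\[
\sup_X\f=\int_X\f\,d\mu+\int_X(\sup_X\f-\f)\,d\mu\leq\log(\kappa V)+\kappa^2C_q.
\]
Next, $\MA_\theta(\f)\leq(c/\kappa)f\,dV$ on the set where $v=\f+\log(\kappa/c)$ is nonpositive. Theorem \ref{thm:key} with $\delta=1$, $u=0$ and $h=(c/\kappa)f$ shows that $v\geq-1$. The same bounds hold for $\psi$. Thus $|\f|,|\psi|\leq\Lambda$, with $\Lambda=\Lambda(X,\theta,dV,p,\kappa)$.

Now set $h=e^\Lambda(g-f)_+$, and take any $\delta>0$ with $c\,\delta^n\geq\|h\|_p$. We claim that
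\[
\f-\psi\leq(4\Lambda+2n+1)\,\delta.
\]
This is clear if $\delta>1/2$. Otherwise take $u=\f$ and $v=\psi+(\Lambda+2n)\delta$, so that
\[
w=\psi-\f+\delta(\f+\Lambda+2n).
\]
Where $w\leq0$ we have $\psi\leq\f-2n\delta$, so \eqref{eq:elem} with $a=\f$ and $b=\psi$ gives \eqref{eq:hyp}. Therefore $w\geq-\delta$, which proves the claim. It remains to let $\delta$ decrease to $(\|h\|_p/c)^{1/n}$ and to exchange $\f$ and $\psi$. \qed

\section{Stability in the parabolic case}

\subsection{A one-sided estimate}

Here $0\leq f,g\in L^p$, the functions $F,G$ are continuous, and $G$ is non-decreasing in $r$.

\begin{proposition}\label{prop:par}
Let $\f$ be a subsolution with data $(F,f)$ and $\psi$ a supersolution with data $(G,g)$. Assume that $|\f|$, $|\psi|$, $|\dot\f|$ and $\dot\psi+G(t,x,\psi)$ are at most $\Lambda$. Then
\[
\f-\psi\leq N+TM+A\,\|(g-f)_+\|_p^{1/n},
\]
where $N=\sup_X(\f_0-\psi_0)_+$, $M=\sup(G-F)_+$ and $A=A(n,c,T,\Lambda)$.
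\end{proposition}

\begin{proof}
We may assume $M<\infty$. Put $h=e^\Lambda(g-f)_+$ and $\beta=\Lambda+2n+1$. As before, it suffices to show that
\begin{equation}\label{eq:goal}
\f-\psi\leq N+TM+\big(4\Lambda+1+\beta(1+T)\big)\delta
\end{equation}
for every $\delta>0$ with $c\,\delta^n\geq\|h\|_p$, and we may assume $\delta\leq1/2$. Consider
\[
W=\psi-(1-\delta)\f+N+Mt+\beta\delta(1+t),
\]
which is positive at $t=0$. At a point where $W\leq0$ we have $\psi\leq\f$, hence $G(t,x,\psi)\leq F(t,x,\f)+M$. At a point where $\dot W\leq\delta$ we have $\dot\psi+M\leq\dot\f-2n\delta$. Where both conditions hold, it follows that
\[
\dot\psi+G(t,x,\psi)\leq\dot\f+F(t,x,\f)-2n\delta.
\]
By \eqref{eq:elem}, for each $t\in\,]0,T[$,
\begin{equation}\label{eq:slice}
\MA_{\omega_t}(\psi_t)\leq(1-\delta)^n\MA_{\omega_t}(\f_t)+h\,dV\quad\text{on }\{W_t\leq0,\ \dot W_t\leq\delta\}.
\end{equation}

Fix $\tau\in\,]0,T[$. By uniform continuity, there is a subdivision $0=t_0<\dots<t_k=\tau$ such that $\dot W(\cdot,x)$ oscillates by at most $\delta$ on each $[t_{j-1},t_j]$, for every $x$. Set
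\[
\theta_j=\omega_{t_j},\qquad u_j=\f_{t_j},\qquad v_j=\psi_{t_j}+N+Mt_j+\beta\delta(1+t_j),
\]
so that $w_j=W_{t_j}$ in the notation of Theorem \ref{thm:key}. If $w_j(x)=w(x)\leq0$, then $j\geq1$ and $w_j(x)\leq w_{j-1}(x)$. The mean value theorem then gives $\dot W(t_j,x)\leq\delta$. Thus \eqref{eq:slice} implies \eqref{eq:hyp}, and we conclude that $W_\tau\geq w\geq-\delta$. This gives \eqref{eq:goal} at time $\tau$.
\end{proof}

\subsection{Proof of Theorem B}

It remains to find $\Lambda$. We use the classical quantities $\pm\dot\f-B\f$, as in \cite[Section 3.3.2]{GLZ18}. Gronwall's lemma will bound $\f$ and $\dot\f$ together, so that no barrier is needed.

Fix $B>0$ with $-B\omega_t\leq\dot\omega_t\leq B\omega_t$. Let $\mathrm{tr}$ be the trace with respect to the K\"ahler form $\omega_t+dd^c\f_t$, and let $\Delta=\mathrm{tr}\,dd^c$. Differentiating \eqref{eq:flow} in $t$ gives
\[
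(\partial_t-\Delta)\dot\f=\mathrm{tr}\,\dot\omega_t-\partial_tF-\dot\f\,\partial_rF,
\qquad|\mathrm{tr}\,\dot\omega_t|\leq B\,\mathrm{tr}\,\omega_t=B(n-\Delta\f).
\]
With $y(t)=\max_X|\dot\f_t|$, we obtain for both signs
\[
(\partial_t-\Delta)(\pm\dot\f-B\f)\leq nB+L+(B+L)\,y(t).
\]
The classical maximum principle and the bound $|\f_t|\leq\|\f_0\|_\infty+\int_0^ty$ now yield
\[
y(t)\leq y(0)+2B\|\f_0\|_\infty+(nB+L)T+(2B+L)\int_0^ty.
\]
By Gronwall's lemma, $|\dot\f|$ and hence $|\f|$ are bounded in terms of the allowed data. The same holds for $\psi$. Finally $G(t,x,\psi)\leq G(0,x,0)+L(T+|\psi|)$, and likewise for $F(t,x,\f)$. Proposition \ref{prop:par} therefore applies to $(\f,\psi)$ and to $(\psi,\f)$, and Theorem B follows. \qed

\section{Concluding remarks}

\subsection{Recovering the usual tools}

Proposition \ref{prop:par} with $(F,f)=(G,g)$, applied on shorter time intervals, is the parabolic comparison principle \cite[Theorem 3.1]{GLZ18}.

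Theorem \ref{thm:key} also contains Ko{\l}odziej's a priori estimate. Let $\f$ be a bounded $\theta$-psh function with $\MA_\theta(\f)=f\,dV$ and $\sup_X\f=0$, and fix $1<p'<p$. Since $|\{\f\leq-a\}|\leq C_1/a$, the function $h=\mathbf 1_{\{\f\leq-a\}}f$ satisfies
\[
\|h\|_{p'}\leq\|f\|_p\,(C_1/a)^{1/p'-1/p}.
\]
Once $a$ is large in terms of $\|f\|_p$, the theorem applies with exponent $p'$, $\delta=1$, $u=0$ and $v=\f+a$. It gives $\f\geq-a-1$.

\subsection{Dependence of the constants}\label{sec:constants}

Take $dV=\theta^n$. In Theorem A, let $g=1$ and $\psi=0$. Since $V\leq e^{\sup\f}\|f\|_1$, we have $\sup_X\f\to+\infty$ when $\|f\|_1\to0$, and this can happen with $\|f\|_p=1$. So a lower bound on the masses is needed.

In Theorem B, let $\omega_t=\theta$, $\f_0=\psi_0=0$, $F=G=0$ and $f=1$, so that $\f=0$. Constant densities $g$ give $\psi=-t\log g$, which shows that $A$ must depend on $T$. Next, take $g\not\equiv1$ with $g=1$ outside a small ball, so that $\psi\not\equiv0$. Let $\chi\geq0$ be smooth, equal to $1$ on this ball, and equal to $0$ on some non-empty open set. The data $(k\chi,e^{-k\chi}f)$ and $(k\chi,e^{-k\chi}g)$ have the same solutions $\f,\psi$ for all $k>0$. The $L^1$ and $L^p$ norms of the two densities stay between positive constants, while their $L^p$ distance tends to $0$ as $k\to\infty$. So an upper bound on $F$ and $G$ is needed as well.

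\end{document}
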